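\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bbm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Pv}{\operatorname{Pr}_v}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{Exact Asymptotics and a Phase Transition for Streaming Data Transmission Near Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the smallest error probability of streaming codes over an arbitrary discrete memoryless channel with capacity $C$ and dispersion $V>0$. A message of rate $C-\rho_n$, where $\rho_n\to0$, arrives in each block of $n$ channel uses and must be decoded within $T\ge2$ blocks. The answer changes at an explicit critical backoff $\rho_n^*\sim\sqrt{V\log n/(Tn)}$. Above it, the optimal error probability is $\frac{1+o(1)}{T}Q\big(\sqrt{Tn/V}\,(\rho_n+O(\rho_n^2))\big)$. This gives the moderate deviations constant $T/(2V)$, and gives the error probability up to a factor $1+o(1)$ when $\rho_n=o(n^{-1/3})$. Optimality of the constant was previously known for output symmetric channels and $\rho_n=n^{-t}$ with $t<1/3$.

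For $0\le\rho_n\le\rho_n^*$, the optimal error probability is $n^{-1/2+o(1)}$, which is attained by discarding an occasional message. In the central limit regime it is $\Theta(\sqrt{\log n/n})$ at every second-order rate, whereas the best earlier upper bound was a positive constant. Our bounds in that regime differ asymptotically by a factor of $\sqrt{T/(T-1)}$.
\end{abstract}

\section{Introduction}
A streaming transmitter learns its messages one at a time, and each message has its own deadline. Since the transmission windows overlap, one channel use can protect several messages, as it does in a tree code \cite{Schulman}. At a fixed rate below capacity, the limits of such codes are described by error exponents. Pinsker \cite{Pinsker} and Sahai \cite{Sahai} bounded the exponent with respect to delay by revealing the earlier messages to the decoder. Palaiyanur and Sahai \cite{PS} obtained the sphere-packing bound for asymmetric channels by grouping channel uses into long blocks.

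When the rate is $C-\rho_n$ with $\rho_n\to0$, the relevant channel parameter is the dispersion $V$. In the central limit regime $\rho_n=L/\sqrt n$, the error probability of the best block code of length $n$ tends to $Q(L/\sqrt V)$ for $L>0$ \cite{Strassen,Hayashi,PPV}. In the moderate deviations regime, where $\rho_n\sqrt n\to\infty$, it is $\exp\{-(1+o(1))n\rho_n^2/(2V)\}$ \cite{AW,PV10}.

Lee, Tan, and Khisti \cite{LTK1} carried these regimes over to streaming with one message per block and a delay of $T$ blocks. They showed that the error probabilities
\begin{equation}
\exp\Big\{-(1+o(1))\frac{Tn\rho_n^2}{2V}\Big\}\qquad\text{and}\qquad \sum_{j\ge T}Q\big(L\sqrt{j/V}\big)+o(1) \label{eq:old}
\end{equation}
are achievable in the moderate deviations and central limit regimes, respectively. In \cite{LTK2}, they proved that the constant $T/(2V)$ is optimal when the channel is output symmetric and $\rho_n=n^{-t}$ with $0<t<1/3$, the criterion being the largest error probability in a sufficiently long finite stream. We know of no matching converse for other channels or smaller backoffs, and of no converse in the central limit regime.

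In this paper, we treat every discrete memoryless channel (DMC) with $V>0$ and every vanishing backoff. The first bound in \eqref{eq:old} has the optimal exponent if and only if $\liminf n\rho_n^2/\log n\ge V/T$. Between the critical backoff and $n^{-1/3}$, we also find the exact prefactor. The second bound in \eqref{eq:old} is never tight for $T\ge2$: the optimal error probability tends to zero for every real $L$, and we determine its order.

Our code is a random tree code, decoded by maximizing the metric of Fano \cite{Fano}. Its analysis reduces to a question about a random walk, as in the study of random linear streaming codes over erasure channels \cite{Su}. Below the critical backoff, the encoder also discards messages. Giving up messages to gain rate is familiar from variable-length coding \cite{PPV11}; here one block of delay suffices to spread the gain over many other messages.

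Our converse starts from the feedforward decoder of \cite{Pinsker,Sahai,LTK2}. It uses an information-spectrum bound in the style of \cite{VH}, and concentration of a smoothed output log-likelihood in the style of \cite{PV14}. The new ingredient is an auxiliary channel that repeats the same $T-1$ noise levels in every period of $T$ blocks and leaves the remaining block unchanged. Averaging over these levels restores the true channel in every decoding window. There is therefore no loss from a change of measure, which is why the prefactor can be identified.

Section~\ref{sec:model} defines the model and Section~\ref{sec:main} states the results. Section~\ref{sec:proof} proves them, with technical steps deferred to the appendices. Section~\ref{sec:conc} describes what remains open.

\subsection{Notation}
Logarithms are natural, $[i:j]=\{i,\dots,j\}$, $x_i^j=(x_i,\dots,x_j)$, and $x^j=x_1^j$. Bold letters denote the symbols of one block. We write $a_n\sim b_n$ if $a_n/b_n\to1$. The standard normal density and upper tail are $\varphi$ and $Q$. We often use $Q(x)\le\varphi(x)/x$ for $x>0$, and $Q(x)\sim\varphi(x)/x$ as $x\to\infty$.

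Let $W$ be a DMC with finite alphabets $\mathcal X$ and $\mathcal Y$, from which unreachable outputs have been deleted.
\begin{itemize}
\item For an input distribution $P$, the information density is $i(x;y)=\log\frac{W(y|x)}{PW(y)}$. Its mean is $I(P,W)$, and $V(P,W)=\E[\operatorname{Var}[i(X;Y)|X]]$.
\item The capacity is $C=\max_PI(P,W)$, the set of maximizers is $\Pi$, and the dispersion is $V=\min_{P\in\Pi}V(P,W)$. Note that $V>0$ implies $C>0$.
\item For $\bx\in\mathcal X^n$ of type $P_\bx$, we put $\jmath(\bx;\by)=\log\frac{W^n(\by|\bx)}{(P_\bx W)^n(\by)}$.
\end{itemize}
The function $V(P,W)$ is bounded in $P$, and equals $\operatorname{Var}[i(X;Y)]$ for $P\in\Pi$ \cite[Lemma 62]{PPV}. Thus, given any input $\bx$, the variable $\jmath(\bx;\bY)$ has mean at most $nC$ and variance $O(n)$. Constants, including those in $O(\cdot)$, depend only on $W$ and $T$. Inequalities in the proofs are asserted for all sufficiently large $n$.

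\section{Model}\label{sec:model}
We use the model of \cite{LTK1}.
\begin{definition}[Streaming code]
Let $G_1,G_2,\dots$ be independent and uniform on $[1:M]$. In block $k$, the encoder sends $\bX_k=\phi_k(G^k)\in\mathcal X^n$ and the channel outputs $\bY_k$. The decoder forms $\hat G_k=\psi_k(\bY^{k+T-1})$. The deterministic maps $(\phi_k,\psi_k)_{k\ge1}$ are an $(n,M,\epsilon,T)$-streaming code if
\begin{equation}
\limsup_{N\to\infty}\frac1N\sum_{k=1}^N\Pr(\hat G_k\ne G_k)\le\epsilon. \label{eq:crit}
\end{equation}
The infimum of all $\epsilon$ for which such a code exists is $\epsilon^*(n,M,T)$.
\end{definition}

\section{Main Results}\label{sec:main}
Fix a DMC with $V>0$ and an integer $T\ge2$. Let $M_n$ be integers with $\log M_n=nC-n\rho_n$, where $\rho_n\to0$ may have either sign. Write $\epsilon_n^*=\epsilon^*(n,M_n,T)$, and define the critical backoff
\begin{equation}
\rho_n^*:=\sqrt{\frac{V}{Tn}\log\frac{nC^2}{2\pi TV}}\ \sim\ \sqrt{\frac{V\log n}{Tn}}. \label{eq:star}
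\end{equation}

\begin{theorem}[Above the critical backoff]\label{thm:above}
There is a constant $K$ such that, if $\rho_n\ge\rho_n^*$, then
\begin{equation}
\frac{1-o(1)}{T}\,Q\Big(\sqrt{\tfrac{Tn}{V}}\,(\rho_n+K\rho_n^2)\Big)\le\epsilon_n^*\le\frac{1+o(1)}{T}\,Q\Big(\sqrt{\tfrac{Tn}{V}}\,(\rho_n-K\rho_n^2)\Big). \label{eq:above}
\end{equation}
In particular, if also $n\rho_n^3\to0$, then
\begin{equation}
\epsilon_n^*\sim\frac1T\,Q\Big(\rho_n\sqrt{\tfrac{Tn}{V}}\Big). \label{eq:exact}
\end{equation}
\end{theorem}

\begin{theorem}[Below the critical backoff]\label{thm:below}
If $\rho_n\le\rho_n^*$, then
\begin{equation}
\frac{1-o(1)}{C}\Big(\rho_n^*-\rho_n+\frac{V}{Tn\rho_n^*}\Big)\le\epsilon_n^*\le\frac{1+o(1)}{C}\bigg(\sqrt{\frac{V\log n}{(T-1)n}}-\rho_n\bigg). \label{eq:below}
\end{equation}
\end{theorem}

The $Q$-function in \eqref{eq:exact} is the normal approximation for a block code of length $Tn$ at the same rate. Thus the delay divides the dispersion by exactly $T$, and it divides the error probability by a further factor of $T$. Appendix~\ref{app:cor} derives the next two corollaries.

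\begin{corollary}[Moderate deviations regime]\label{cor:MD}
If $\rho_n\ge0$, then
\begin{equation}
-\log\epsilon_n^*\sim\max\Big\{\frac{Tn\rho_n^2}{2V},\ \frac12\log n\Big\}.
\end{equation}
Hence, for $\rho_n>0$, we have $\frac1{n\rho_n^2}\log\epsilon_n^*\to-\frac T{2V}$ if and only if $\liminf_{n}\frac{n\rho_n^2}{\log n}\ge\frac VT$.
\end{corollary}

\begin{corollary}[Central limit regime]\label{cor:CL}
If $\log M_n=nC-L\sqrt n+o(\sqrt n)$ for some $L\in\mathbb R$, then
\begin{equation}
\frac{1-o(1)}{C}\sqrt{\frac{V\log n}{Tn}}\le\epsilon_n^*\le\frac{1+o(1)}{C}\sqrt{\frac{V\log n}{(T-1)n}}.
\end{equation}
If instead $\rho_n/\rho_n^*\to-\infty$, so that the rate exceeds capacity, then $\epsilon_n^*\sim|\rho_n|/C$.
\end{corollary}

\begin{remark}
The codes that we construct meet the upper bounds for every single index $k$. All of the above therefore remains true if \eqref{eq:crit} is replaced by $\sup_k\Pr(\hat G_k\ne G_k)\le\epsilon$. In particular, the phase transition is not caused by averaging over time. Finite streams are discussed in Remark~\ref{rem:finite}.
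\end{remark}

\section{Proofs of the Main Theorems}\label{sec:proof}
Each proof uses an auxiliary backoff $r_n\to0$ with $r_n\ge\rho_n^*$. We put
\begin{equation}
\sigma:=\sqrt{nV},\qquad \mu:=r_n\sqrt{n/V},\qquad\text{so that}\qquad \mu=o(\sqrt n),\qquad \log n=O(\mu^2). \label{eq:mu}
\end{equation}

\subsection{Achievability part of Theorem~\ref{thm:above}}\label{sec:tree}
We allow any delay $\tau\in[1:T]$ and any message size $M\le e^{n(C-r_n)}$, since the same code is used for Theorem~\ref{thm:below}. The encoder and decoder initially share a random variable $\omega$, which is removed in the last step.

\subsubsection{Encoding}
Let $B:=\lceil n^2e^{T\mu^2}\rceil$, so $\log B=O(nr_n^2)=o(n)$. The error exponent at rate $C/2$ is positive \cite{Gallager}. Hence there is a block code of length $O(\log B)$ with $B^3$ codewords and maximal error probability at most $1/B$. We reserve room for it as a header in every block, leaving $n'=n-O(nr_n^2)$ symbols.

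Let $P\in\Pi$ attain $V$. To each node $g^s\in[1:M]^s$, $s\in[1:B]$, attach an independent codeword $\bx_s(g^s)\sim P^{n'}$. Divide time into \emph{frames} of $B$ blocks, except that the length of the first frame is uniform on $[1:B]$. This length and the tree form $\omega$. The encoder restarts at the root in each frame. Numbering blocks and messages within the frame, it sends $\bx_s(G^s)$ in block $s$.

\subsubsection{Decoding}
Let $\gamma:=\log M+2\log B$, and give the node $g^s$ the metric
\begin{equation}
\Gamma(g^s):=\sum_{t=1}^s\big(i(\bx_t(g^t);\by_t)-\gamma\big),
\end{equation}
where $i$ is summed over the $n'$ symbols. To decode message $k$ of a frame, the decoder finds a node of largest metric among those of depth in $[k:k+\tau-1]$, and outputs its $k$-th entry. The last $\tau-1$ messages of a frame are counted as errors.

\subsubsection{Error analysis}
Fix the entire message sequence and one message index, and average over $\omega$ and the channel. The message is among the last $\tau-1$ of its frame with probability $(\tau-1)/B$. Otherwise, condition on its position $k$ in the frame. The metrics $\Gamma_s:=\Gamma(G^s)$ of the correct nodes form a random walk with $\Gamma_0=0$.

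Take a node of depth $j+d$ that agrees with the correct path in its first $j$ entries and differs in the next. Its last $d$ codewords are independent of the output. By Markov's inequality applied to the exponential of their contribution, its metric is at least $\Gamma_j$ with probability at most $e^{-d\gamma}$. The probability that this happens for some such node with $j<k$ is at most
\begin{equation}
B\sum_{d\ge1}M^de^{-d\gamma}=B\sum_{d\ge1}B^{-2d}\le 2/B.
\end{equation}
If it does not happen, an error implies $\max_{k\le s\le k+\tau-1}\Gamma_s<\max_{0\le j<k}\Gamma_j$. Let $j$ be the last maximizer on the right. Then $\Gamma_s<\Gamma_j$ for every $s\in[j+1:k+\tau-1]$. A union bound over $j$ shows that the error probability is at most
\begin{equation}
\frac{\tau+1}B+\sum_{d\ge\tau}w_d,\qquad w_d:=\Pr(\Gamma_1<0,\dots,\Gamma_d<0), \label{eq:walk}
\end{equation}
where the random walk is extended indefinitely.

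Let $u_d:=\Pr(\Gamma_d<0)$ and $w_0:=1$. The identity of Sparre Andersen \cite[Sec.~XII.7]{Feller} states that $\sum_{d\ge0}w_dz^d=\exp\sum_{d\ge1}u_dz^d/d$ for $|z|<1$. Differentiating it and using $w_d\le u_d$ gives
\begin{equation}
\tau w_\tau=\sum_{j=1}^\tau u_jw_{\tau-j}\le u_\tau+\sum_{j=1}^{\tau-1}u_ju_{\tau-j}. \label{eq:SA}
\end{equation}
We have $\gamma\le n'(C-r_n')$ for some $r_n'=r_n-O(r_n^2)$. Apply Lemma~\ref{lem:cramer}, stated at the end of this subsection, to the $dn'$ variables $C-i(X_l;Y_l)$ with $z=r_n'\sqrt{dn'/V}$. For a constant $K>0$, it yields
\begin{equation}
u_d\le Q(\sqrt d\,\nu)\quad\text{for all }d\ge1,\qquad \nu:=(1-Kr_n)\mu .
\end{equation}
Each product in the last sum of \eqref{eq:SA} is $O(\nu^{-2}e^{-\tau\nu^2/2})$. Also, $\sum_{d>\tau}u_d=O(e^{-(\tau+1)\nu^2/2})$ and $1/B\le e^{-\tau\nu^2}$. All three quantities are $o(Q(\sqrt\tau\,\nu))$. Hence \eqref{eq:walk} is at most
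\begin{equation}
\eta_n:=\frac{1+o(1)}{\tau}\,Q(\sqrt\tau\,\nu), \label{eq:eta}
\end{equation}
uniformly over message sequences and indices.

\subsubsection{Removing the shared randomness}
Now take $\tau=T$, $r_n=\rho_n$, and $M=M_n$. Draw $B^3$ independent copies of $\omega$. The encoder uses the copy numbered $G_1\bmod B^3$ and sends this number in every header. Since $M_n\ge B^3$, each copy is used with probability at most $2/B^3$.

Suppose the decoder knows the number. The error probability of $G_k$ is then a weighted average of independent $[0,1]$-valued functions of the copies. The weights are at most $2/B^3$ and the means are at most $\eta_n$. By Hoeffding's inequality, the average exceeds $\eta_n+1/B$ with probability at most $e^{-B}$. It is periodic in $k$ with period $B$ for $k>B$, so only $2B$ indices need to be checked. Some choice of the copies therefore works for all $k$. Reading the number from the header adds at most $1/B$ to the error probability. We obtain a deterministic code with $\sup_k\Pr(\hat G_k\ne G_k)\le\eta_n+2/B$, which proves the upper bound in \eqref{eq:above}. \hfill$\square$

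\smallskip
The lemma used above is a form of Cram\'er's theorem, derived in Appendix~\ref{app:lemmas}.
\begin{lemma}\label{lem:cramer}
There are absolute constants $c_0,K_0>0$ with the following property. Let $\Sigma$ be a sum of independent zero-mean variables bounded in absolute value by $b$, and let $s^2=\operatorname{Var}\Sigma$. For $2\le z\le c_0s/b$ and $h=K_0z^2b/s$,
\begin{equation}
\Pr(\Sigma\ge zs)\le Q(z-h)\qquad\text{and}\qquad\Pr(\Sigma\ge(z-h)s)\ge Q(z).
\end{equation}
\end{lemma}

\subsection{Achievability part of Theorem~\ref{thm:below}}
Let $r_n:=\sqrt{V\log n/((T-1)n)}$ and
\begin{equation}
a:=\lceil\log_2M_n\rceil,\qquad a':=\Big\lfloor\frac{n(C-r_n)}{\log 2}\Big\rfloor,\qquad \ell:=\Big\lfloor\frac a{a-a'}\Big\rfloor .
\end{equation}
Since $\rho_n\le\rho_n^*$, the difference $r_n-\rho_n$ is at least a positive constant times $r_n$. It also tends to zero. Thus $a>a'$ and $1/\ell\sim(r_n-\rho_n)/C$.

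\subsubsection{Encoding}
Divide time into \emph{cycles} of $\ell$ blocks. The length of the first cycle is uniform on $[1:\ell]$ and is included in $\omega$, independently of the rest. Discard the last message of each cycle. Write the other messages with $a$ bits each, concatenate them, and cut the string into packets of $a'$ bits, one per block, padding with zeros.

Packet $j$ of a cycle depends only on its first $j$ messages, because $a'<a$. Moreover, the choice of $\ell$ gives $ja\le(j+1)a'$ for $j\le\ell-1$. Hence a retained message $j$ lies entirely in packets $j$ and $j+1$ of its cycle. Send the packets with the random code of Section~\ref{sec:tree}, using $M=2^{a'}$ and $\tau=T-1$.

\subsubsection{Decoding and error analysis}
Packets $k$ and $k+1$ are both decoded by the end of block $k+T-1$, and the decoder reads $G_k$ from them. The bound \eqref{eq:eta} holds for every packet sequence. The error probability of each message, averaged over $\omega$, is therefore at most $1/\ell+2\eta_n$. Here
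\begin{equation}
\eta_n=O\Big(Q\big((1-Kr_n)\sqrt{\log n}\big)\Big)=O\big(1/\sqrt{n\log n}\big)=o(1/\ell).
\end{equation}
We remove $\omega$ as before. The error probabilities now have period $B\ell$ for $k>B+\ell$. Since $\ell\le B$, at most $3B^2$ indices need to be checked, and $3B^2e^{-B}<1$. The added error is $2/B=o(1/\ell)$. This proves the upper bound in \eqref{eq:below}. \hfill$\square$

\subsection{Converse parts of Theorems~\ref{thm:above} and \ref{thm:below}}
Fix an $(n,M_n,\epsilon,T)$-streaming code. We choose $r_n$ in the last step. All estimates below are uniform in the code and in the indices $m$ and $v$.

\subsubsection{Feedforward decoding}
Replace $\hat G_k$ by the maximum a posteriori estimate of $G_k$ from $(G^{k-1},\bY^{k+T-1})$. This does not increase its error probability. Given $G^{k-1}$, the outputs $\bY^{k-1}$ are independent of $(G_k,\bY_k^{k+T-1})$. We may thus take the estimate to be a function of $(G^{k-1},\bY_k^{k+T-1})$ only.

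For $m\ge0$, \emph{period} $m$ consists of the blocks and messages with indices in $[mT+1:(m+1)T]$. Its first $T-1$ blocks form its \emph{head}, and its last block is its \emph{pivot}. Let $N_m$ be the number of messages of period $m$ that the feedforward decoder gets wrong.

\subsubsection{A periodic auxiliary channel}
Let $F_\bx$ be the distribution function of $\jmath(\bx;\bY)$ given the input $\bx$, and let $F_\bx^{-1}(u)=\inf\{t:F_\bx(t)\ge u\}$. Let $Z_1,Z_2,\dots$ be independent standard normal variables, independent of the messages. We realize the channel as follows. In block $t$, set $\jmath_t:=F_{\bX_t}^{-1}(Q(Z_t))$. Then draw $\bY_t$, with fresh randomness, from $W^n(\cdot|\bX_t)$ conditioned on $\jmath(\bX_t;\bY_t)=\jmath_t$. This gives the true channel law. By Lemma~\ref{lem:quantile}, stated at the end of this subsection,
\begin{equation}
Z_t\ge z\ \text{ and }\ 2\le z\le3\mu\quad\Longrightarrow\quad\jmath_t\le nC-\sigma z+9K_1\mu^2. \label{eq:quant}
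\end{equation}

Call $\lfloor\sqrt nZ_t\rfloor/\sqrt n$ the \emph{level} of block $t$. For $v\in(n^{-1/2}\mathbb Z)^{T-1}$, let $p(v)$ be the probability that a given head has levels $v$. Let $\Pv$ and $\E_v$ refer to the system in which the variables $Z_t$ of \emph{every} head are drawn, still independently, conditioned on having levels $v$. The laws of the messages and of the pivot variables $Z_t$ are unchanged.

Any $T$ consecutive blocks contain one pivot and each head position exactly once. Therefore, for every event $\mathcal A$ determined by the message sequence and the outputs of $T$ consecutive blocks,
\begin{equation}
\Pr(\mathcal A)=\sum_vp(v)\Pv(\mathcal A). \label{eq:window}
\end{equation}
We use only the levels in $\cV:=\{v:|v_j-\mu|\le\sqrt\mu\text{ for all }j\}$. For $v\in\cV$, we have $p(v)\ge e^{-O(\mu^2)}$ by \eqref{eq:mu}, and $\theta_v:=T\mu-\sum_jv_j=\mu+O(\sqrt\mu)$. Appendix~\ref{app:gauss} shows that
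\begin{equation}
\alpha:=\sum_{v\in\cV}p(v)Q(\theta_v)\sim Q(\sqrt T\mu),\qquad \lambda:=\frac1\sigma\sum_{v\in\cV}p(v)\varphi(\theta_v)\sim\frac{\varphi(\sqrt T\mu)}{\sqrt{TnV}}. \label{eq:gauss}
\end{equation}
By \eqref{eq:star}, the last expression equals $1/(nC)$ when $r_n=\rho_n^*$. Since $r_n\ge\rho_n^*$,
\begin{equation}
\lambda\le\frac{1+o(1)}{nC}. \label{eq:price}
\end{equation}

\subsubsection{A potential function}
Let $U_m$ and $H_m$ be the input and output of the head of period $m$. Both have length $n_1:=(T-1)n$. Let $P_m(\cdot|g^{mT})$ be the law of $H_m$ given $G^{mT}=g^{mT}$ under the true channel. With $d_{\mathrm H}$ denoting Hamming distance, define
\begin{align}
\tilde P_m(h|g^{mT})&:=\max\Big\{|\mathcal Y|^{-n_1},\ \max_{h'}P_m(h'|g^{mT})\,n^{-d_{\mathrm H}(h,h')}\Big\},\\
A_m&:=\log\frac{W^{n_1}(H_m|U_m)}{\tilde P_m(H_m|G^{mT})},\qquad\Delta_m:=A_{m+1}-A_m .
\end{align}
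We use the same functions under $\Pv$. Almost surely, $|A_m|=O(n)$. Changing one symbol of $H_m$ within the support of the channel changes $A_m$ by at most $\log n+O(1)\le2\log n$.

Let $J_m:=\sum_{t=(m+1)T}^{(m+2)T-1}\jmath_t$, a sum over the pivot of period $m$ and the following head. Appendix~\ref{app:spectrum} proves the information-spectrum bound
\begin{equation}
\E\exp\{(T-N_m)\log M_n+\Delta_m-J_m\}\le n^{O(1)}. \label{eq:spectrum}
\end{equation}
Define $D_m:=\E[\Delta_m|G_1,G_2,\dots]-Tn\rho_n$. This is a function of the messages alone, and $|D_m|=O(n)$. Let $\cB_m$ be the event that at least one of the following fails:
\begin{align}
N_m\log M_n&>T\log M_n+\Delta_m-J_m-K_2\mu^2, \label{eq:good1}\\
|\Delta_m-Tn\rho_n-D_m|&\le\sigma\mu^4. \label{eq:good2}
\end{align}
By Markov's inequality, \eqref{eq:good1} fails with probability at most $n^{O(1)}e^{-K_2\mu^2}$. Given the messages, $\Delta_m$ is a function of $2n_1$ independent output symbols. By McDiarmid's inequality \cite{McD}, \eqref{eq:good2} fails with probability at most
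\begin{equation}
2\exp\Big\{-\frac{V\mu^8}{4T\log^2n}\Big\}=e^{-\Omega(\mu^4)}.
\end{equation}
Only two heads are involved in $\cB_m$, so $\Pv(\cB_m)\le\Pr(\cB_m)/p(v)^2$. In view of \eqref{eq:mu}, we can fix the constant $K_2$ so that
\begin{equation}
\Pr(\cB_m)\le\zeta\quad\text{and}\quad\Pv(\cB_m)\le\zeta\ \text{ for all }v\in\cV,\qquad\zeta:=e^{-T\mu^2}/n.
\end{equation}

\subsubsection{Errors in one period}
Let $K_3:=K_2+9TK_1$. For $v\in\cV$, define
\begin{equation}
\Theta:=\frac{Tn\rho_n-\Delta_m+K_3\mu^2}{\sigma}-\sum_jv_j,\qquad\Lambda_{m,v}:=Q(\theta_v)+\varphi(\theta_v)(\theta_v-\Theta).
\end{equation}
Thus $\Lambda_{m,v}$ is the tangent to $Q$ at $\theta_v$, evaluated at $\Theta$. It is affine in $\Delta_m$, and $|\Lambda_{m,v}|\le n$. We shall prove that
\begin{equation}
(1+o(1))\E[N_m]\ge\sum_{v\in\cV}p(v)\E_v[\Lambda_{m,v}]-O(n\zeta). \label{eq:period}
\end{equation}
We split according to the event $\cD_m:=\{D_m>\sigma\mu^5\}$, which depends only on the messages. This event accounts for large jumps of the potential, such as those caused by discarding a message. Outside $\cB_m$, \eqref{eq:good2} gives
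\begin{equation}
\Theta=-D_m/\sigma+O(\mu^4). \label{eq:Theta}
\end{equation}

\emph{Errors outside $\cD_m$.} Work under $\Pv$. Suppose that $\Theta\le3\mu$, that $\cB_m$ does not occur, and that the pivot variable satisfies $Z_{(m+1)T}\ge z:=\max\{\Theta,2\}$. Apply \eqref{eq:quant} to the $T$ terms of $J_m$ and substitute into \eqref{eq:good1}. This gives $N_m\log M_n>\sigma(z-\Theta)\ge0$, so $N_m\ge1$. The pivot variable is independent of the messages and the head outputs, and hence of $(\Theta,D_m)$. Consequently,
\begin{equation}
\E_v[N_m\ind\{\cD_m^c\}]\ge\E_v[f(\Theta)\ind\{\cD_m^c\}]-\zeta,\qquad f(\theta):=Q(\max\{\theta,2\})\ind\{\theta\le3\mu\}.
\end{equation}
On $\cD_m^c\cap\cB_m^c$, we have $\Theta\ge-2\mu^5$ by \eqref{eq:Theta}. On this event $f(\Theta)\ge\Lambda_{m,v}$, as the following three cases show.
\begin{itemize}
\item If $2\le\Theta\le3\mu$, this is the convexity of $Q$ on $[0,\infty)$.
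\item If $\Theta>3\mu$, then $\Lambda_{m,v}\le\varphi(\theta_v)(1/\theta_v+\theta_v-3\mu)<0$.
\item If $-2\mu^5\le\Theta<2$, then $\Lambda_{m,v}=O(\mu^5\varphi(\theta_v))<Q(2)$.
\end{itemize}
Applying \eqref{eq:window} to each of the $T$ error events, intersected with $\cD_m^c$, we conclude that
\begin{equation}
\E[N_m\ind\{\cD_m^c\}]\ge\sum_{v\in\cV}p(v)\E_v[\Lambda_{m,v}\ind\{\cD_m^c\}]-O(n\zeta). \label{eq:off}
\end{equation}

\emph{Errors on $\cD_m$.} Work under the true channel. Given the messages, Chebyshev's inequality shows that $J_m\le TnC+\sigma\mu^4$ with probability $1-O(\mu^{-8})$. If this holds on $\cD_m\cap\cB_m^c$, then \eqref{eq:good1} and \eqref{eq:good2} give
\begin{equation}
N_m\log M_n\ge D_m-3\sigma\mu^4\ge(1-3/\mu)D_m .
\end{equation}
Since $\log M_n\sim nC$ and $|D_m|=O(n)$,
\begin{equation}
\E[N_m\ind\{\cD_m\}]\ge\frac{1-o(1)}{nC}\E[D_m\ind\{\cD_m\}]-O(\zeta). \label{eq:on1}
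\end{equation}
On the other hand, \eqref{eq:Theta} shows that $\Lambda_{m,v}\le(1+O(1/\mu))\varphi(\theta_v)D_m/\sigma$ on $\cD_m\cap\cB_m^c$. The law of $D_m$ is the same under $\Pr$ and $\Pv$. Therefore,
\begin{equation}
\sum_{v\in\cV}p(v)\E_v[\Lambda_{m,v}\ind\{\cD_m\}]\le(1+o(1))\lambda\E[D_m\ind\{\cD_m\}]+n\zeta. \label{eq:on2}
\end{equation}
By \eqref{eq:price} and \eqref{eq:on1}, the right side of \eqref{eq:on2} is at most $(1+o(1))\E[N_m\ind\{\cD_m\}]+O(n\zeta)$. Together with \eqref{eq:off}, this proves \eqref{eq:period}.

\subsubsection{Averaging over periods}
Since $\sigma\mu=nr_n$, we have
\begin{equation}
\sigma(\theta_v-\Theta)=Tn(r_n-\rho_n)-K_3\mu^2+\Delta_m .
\end{equation}
The increments telescope: $\sum_{m<m_0}\Delta_m=A_{m_0}-A_0=O(n)$. Also, $n\zeta=o(\alpha)$. Averaging \eqref{eq:period} over $m\in[0:m_0-1]$ gives
\begin{equation}
\frac{1+o(1)}{m_0}\sum_{k=1}^{Tm_0}\Pr(\hat G_k\ne G_k)\ge(1-o(1))\alpha+\lambda\Big(Tn(r_n-\rho_n)-K_3\mu^2-O\Big(\frac n{m_0}\Big)\Big). \label{eq:master}
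\end{equation}
Letting $m_0\to\infty$ with $n$ fixed, we obtain
\begin{equation}
(1+o(1))T\epsilon\ge(1-o(1))Q(\sqrt T\mu)+\lambda\big(Tn(r_n-\rho_n)-K_3\mu^2\big). \label{eq:final}
\end{equation}

If $\rho_n\ge\rho_n^*$, choose $r_n=\rho_n+K\rho_n^2$ with $K\ge2K_3/(TV)$. The last term of \eqref{eq:final} is then nonnegative, which proves the lower bound in \eqref{eq:above}. When $n\rho_n^3\to0$, both sides of \eqref{eq:above} are asymptotic to the right side of \eqref{eq:exact}.

If $\rho_n\le\rho_n^*$, choose $r_n=\rho_n^*$. Then
\begin{equation}
\lambda\sim\frac1{nC},\qquad Q(\sqrt T\mu)\sim\frac V{Cn\rho_n^*},\qquad\lambda\mu^2=O\Big(\frac{\log n}n\Big)=o\big(Q(\sqrt T\mu)\big).
\end{equation}
Substitution into \eqref{eq:final} proves the lower bound in \eqref{eq:below}. \hfill$\square$

\smallskip
The next lemma, proved in Appendix~\ref{app:lemmas}, holds for all input sequences. This is why no symmetry assumption was needed.
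\begin{lemma}\label{lem:quantile}
There are constants $c_1,K_1>0$ such that, for large $n$, all $\bx\in\mathcal X^n$, and $2\le z\le c_1\sqrt n$,
\begin{equation}
F_\bx\big(nC-z\sqrt{nV}+K_1z^2\big)\ge Q(z).
\end{equation}
\end{lemma}

\begin{remark}\label{rem:finite}
Suppose that the stream has only $S_n$ messages, where $\rho_n\ge\rho_n^*$ and $S_n\rho_n\to\infty$. Use \eqref{eq:master} with $m_0=\lfloor S_n/T\rfloor-1$ and $r_n=\rho_n+K(\rho_n^2+1/S_n)$ for a large constant $K$. It shows that the average error probability is at least $\exp\{-(1+o(1))Tn\rho_n^2/(2V)\}$. Hence the converse of \cite{LTK2} holds for every DMC with $V>0$ and every $0<t<1/2$.
\end{remark}

\section{Conclusion}\label{sec:conc}
For every DMC with positive dispersion, we determined the logarithmic asymptotics of the optimal streaming error probability at every vanishing nonnegative backoff. We found the error probability itself for $\rho_n^*\le\rho_n=o(n^{-1/3})$, and its order in the central limit regime. The critical backoff has a simple meaning, visible in \eqref{eq:price}. Discarding a message frees about $nC$ nats at the cost of one error. At $\rho_n^*$, one additional nat of backoff per block lowers the error probability by about $1/(nC)$.

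We have not determined the leading constant in the central limit regime, which lies between $\sqrt{V/T}/C$ and $\sqrt{V/(T-1)}/C$. Our scheme loses this factor because it spends a whole block of delay on buffering. The bounds in \eqref{eq:below} are also further apart, by a factor of order at most $\log n$, just below $\rho_n^*$. Finally, our error probabilities are averaged over message values. A worst-case criterion over message sequences would exclude our discarding scheme, and its central limit behavior is not settled here.

\appendices
\section{Proofs of Corollaries~\ref{cor:MD} and \ref{cor:CL}}\label{app:cor}
For Corollary~\ref{cor:MD}, treat the subsequences with $\rho_n\ge\rho_n^*$ and $0\le\rho_n<\rho_n^*$ separately. On the first, \eqref{eq:above} gives $-\log\epsilon_n^*\sim Tn\rho_n^2/(2V)$. On the second, both sides of \eqref{eq:below} are $n^{-1/2+o(1)}$. Since $Tn(\rho_n^*)^2/(2V)\sim\frac12\log n$, the claim follows.

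Corollary~\ref{cor:CL} follows from \eqref{eq:below} because $V/(Tn\rho_n^*)=o(\rho_n^*)$. In its first case $\rho_n=o(\rho_n^*)$, and in its second case $\rho_n^*=o(|\rho_n|)$. \hfill$\square$

\section{Proofs of Lemmas~\ref{lem:cramer} and \ref{lem:quantile}}\label{app:lemmas}
\emph{Lemma~\ref{lem:cramer}.} Cram\'er's theorem for independent bounded summands (see \cite[Lemma 2.3 and Ch.~3]{SS} or \cite[Sec.~2]{FGL}) provides absolute constants $c,K'>0$ such that
\begin{equation}
\Big|\log\frac{\Pr(\Sigma\ge xs)}{Q(x)}\Big|\le K'x^3b/s\qquad\text{for }1\le x\le cs/b. \label{eq:cr}
\end{equation}
Take $K_0=2K'$ and $c_0=\min\{c,1/(2K_0)\}$, so that $h\le z/2$. Since $-(\log Q)'(x)\ge x$,
\begin{equation}
Q(z-h)\ge Q(z)e^{hz/2}=Q(z)e^{K'z^3b/s}.
\end{equation}
Now apply \eqref{eq:cr} at $x=z$ and at $x=z-h$. \hfill$\square$

\smallskip
\emph{Lemma~\ref{lem:quantile}.} Let $q^*$ be the capacity-achieving output distribution. It is unique and positive, and $c_x:=C-D(W(\cdot|x)\|q^*)\ge0$ for all $x$ \cite[Sec.~4.5]{Gallager}. For every $P$,
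\begin{equation}
\delta:=C-I(P,W)=D(PW\|q^*)+\sum_xP(x)c_x .
\end{equation}
Thus $\Pi$ is cut out of the simplex by the linear equations $PW=q^*$ and $\sum_xP(x)c_x=0$. Hoffman's bound \cite{Hoffman} says that the distance to a nonempty polyhedron is at most a constant times the violation of its defining constraints. With Pinsker's inequality, it gives $\operatorname{dist}(P,\Pi)=O(\sqrt\delta)$. This is the quadratic decay property; see also \cite{CT}.

The function $V(P,W)$ is Lipschitz on $\{P:PW\ge q^*/2\}$. Hence there are $\delta_0,\kappa>0$ such that $\delta\le\delta_0$ implies
\begin{equation}
PW\ge q^*/2\qquad\text{and}\qquad\sqrt{V(P,W)}\ge\sqrt V-\kappa\sqrt\delta\ge\sqrt V/2 .
\end{equation}
Take $P=P_\bx$, and suppose first that $\delta\le\delta_0$. The variable $\Sigma=n(C-\delta)-\jmath(\bx;\bY)$ is a sum of independent zero-mean terms bounded by a constant $b$, and its variance is $nV(P,W)$. If $c_1$ is small enough, Lemma~\ref{lem:cramer} shows that, with probability at least $Q(z)$,
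\begin{align}
\jmath(\bx;\bY)&\le nC-n\delta-z\sqrt{nV}+\kappa z\sqrt{n\delta}+K_0bz^2\\
&\le nC-z\sqrt{nV}+(\kappa^2/4+K_0b)z^2 .
\end{align}
If $\delta>\delta_0$, Chebyshev's inequality gives $F_\bx(nC-n\delta_0/2)\ge1/2\ge Q(z)$. This suffices once $c_1\sqrt V\le\delta_0/2$. \hfill$\square$

\section{Two Gaussian Sums}\label{app:gauss}
We prove \eqref{eq:gauss}. Since $\mu=o(\sqrt n)$, moving an argument of order $\mu$ by $O(n^{-1/2})$ changes $\varphi$ by a factor $1+o(1)$. Hence
\begin{equation}
\sigma\lambda\sim\int\varphi(z_1)\cdots\varphi(z_{T-1})\,\varphi\Big(T\mu-\sum_{j<T}z_j\Big)\,dz,
\end{equation}
where the integral is over the points whose levels lie in $\cV$. The density of $Z_1+\dots+Z_T$ at $T\mu$ is $\varphi(\sqrt T\mu)/\sqrt T$. The integrand is this number times the conditional density of $(Z_1,\dots,Z_{T-1})$ given that the sum is $T\mu$. Under that conditional law, each $Z_j$ has mean $\mu$ and variance less than one, so the domain has probability $1-o(1)$. Thus $\sigma\lambda\sim\varphi(\sqrt T\mu)/\sqrt T$. Finally, $Q(\theta_v)\sim\varphi(\theta_v)/\mu$ uniformly on $\cV$, so $\alpha\sim\sigma\lambda/\mu\sim Q(\sqrt T\mu)$. \hfill$\square$

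\section{The Information-Spectrum Bound}\label{app:spectrum}
We prove \eqref{eq:spectrum}. Condition on $G^{mT}$ and omit it from the notation. Let $g$ denote the $T$ messages of period $m$. They determine the input $u$ of its head and the input $\bx$ of its pivot. Let $h$, $\by_0$, and $h'=(\by_1,\dots,\by_{T-1})$ be the outputs of this head, this pivot, and the next head. The joint probability of $(g,h,\by_0,h')$ is
\begin{equation}
\pi(g,h,\by_0,h')=M_n^{-T}\,W^{n_1}(h|u)\,W^n(\by_0|\bx)\,P_{m+1}(h'|g),
\end{equation}
and $N_m$ is a function of these four variables.

Let $\bar q(\by):=\max_P(PW)^n(\by)$, the maximum being over types of length $n$. In $\Delta_m-J_m$, the channel likelihood of the next head cancels. Since $\tilde P_{m+1}\ge P_{m+1}$, it follows that
\begin{equation}
\exp\{(T-N_m)\log M_n+\Delta_m-J_m\}\le\frac{M_n^{-N_m}\,\tilde P_m(h)\prod_{j=0}^{T-1}\bar q(\by_j)}{\pi(g,h,\by_0,h')} .
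\end{equation}
The expectation is therefore at most the sum of the numerator over $(g,h,\by_0,h')$.

For fixed outputs, the feedforward estimate of each message is determined by the earlier messages. Summing over the messages from last to first gives
\begin{equation}
\sum_gM_n^{-N_m}=\Big(1+\frac{M_n-1}{M_n}\Big)^T\le2^T.
\end{equation}
Bounding maxima by sums gives
\begin{equation}
\sum_\by\bar q(\by)\le(n+1)^{|\mathcal X|},\qquad\sum_h\tilde P_m(h)\le1+\Big(1+\frac{|\mathcal Y|}n\Big)^{n_1}\le1+e^{T|\mathcal Y|}.
\end{equation}
Hence the expectation is at most $2^T(1+e^{T|\mathcal Y|})(n+1)^{T|\mathcal X|}$. \hfill$\square$

\end{document}
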